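# Cold bosons in optical lattices with infinitely many Bloch bands: The limit of the multiorbital Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective multiorbital Bose–Hubbard Hamiltonian is built from the ground states of $n$ bosons in the Wannier orbitals of one site, with $B$ bands per direction. We solve its limit $B\to\infty$ for the bare three-dimensional contact interaction. The interaction, which would disappear in a complete basis, survives in an explicit projected form. For every filling, lattice depth and repulsive coupling, the parameters $U_n$ converge to values in $(0,\kappa U]$, where $U$ is the single-band value. The factor $\kappa$ depends on the lattice geometry and tends to $5/32$ in deep lattices. At weak coupling the limit is $\kappa U$ to leading order, and the cutoff error decays no faster than $1/\ln B$. Extrapolation in $1/B$ therefore fails: for rubidium it has given $0.85\,U$ where the limit is below $0.28\,U$. We also determine the limiting tunneling amplitudes, and show that calibrating the coupling on the two-atom energy restores the three-body term in deep lattices.

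## 1. Introduction

Ultracold bosons in optical lattices are commonly described by the Bose–Hubbard Hamiltonian, which keeps only the lowest Bloch band [1]. Precision experiments go beyond this description. The interaction energy per pair depends on the occupation of a site [2], because collisions virtually populate higher bands [3].

The multiorbital approach [2, 4, 5] accounts for this by diagonalizing the interaction in the Wannier orbitals of a single site. The resulting ground states replace the Fock states and give occupation-dependent parameters $U_n$ and $J_{n,m}$ (see the review [7]). Łącki, Delande and Zakrzewski [6] carried this out for up to $B=15$ bands per direction. They extrapolated with the ansatz $U_n(B)=U_n^\infty+c_0/B$ and applied the results to phase diagrams and dynamics. They pointed out that the contact interaction could cause a divergence at larger $B$, but found no sign of it.

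In a complete basis the answer is known. A bare repulsive $\delta$ potential in three dimensions has no effect once the cutoff is removed [8, 9]. Later work has therefore concentrated on running couplings [10, 11] and on renormalized perturbation theory in harmonic traps [13, 14]. The two-atom lattice problem has been solved with a regularized interaction [12]. These results do not decide the question raised in [6], because the Wannier orbitals of one site are not complete. To our knowledge the limit of the on-site method has not been determined.

In this paper we determine it. The limit is neither zero nor the extrapolated value. We find the limiting Hamiltonian, bound the speed of convergence, and compute the coefficient of the missing divergence. We then treat the dependence on dimension and the consequences for dynamics. The general framework is Simon's decomposition of a quadratic form into regular and singular parts [15]. The new step is the explicit identification of these parts. All results are analytical.

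## 2. Multiorbital description of bosons on a lattice site

We take the recoil energy $E_R$ and the inverse lattice wavenumber $1/k$ as units. The one-body Hamiltonian is
$$h=-\nabla^2+s_x\sin^2x+s_y\sin^2y+s_z\sin^2z,\qquad s_i>0 .$$
The interaction is $g\,\delta(\mathbf r-\mathbf r')$, with $g=8\pi ka_s>0$.

In each direction let $w_\alpha$, $\alpha=0,1,\dots$, be the standard real Wannier functions of the site at the origin [16]. They are constructed in Appendix A. Their mean band energies satisfy $\alpha^2\le E_\alpha\le(\alpha+1)^2+s$, and we put $e_\alpha=E_\alpha-E_0$. The three-dimensional orbitals $w_{\boldsymbol\alpha}$ are products, and their energies $e_{\boldsymbol\alpha}$ are sums. We write
$$\Delta=\min_{\boldsymbol\alpha\ne\mathbf 0}e_{\boldsymbol\alpha}>0,\qquad \rho=w_{\mathbf 0}^2=\rho_x\otimes\rho_y\otimes\rho_z,\qquad U=g\|\rho\|^2 .$$
Norms without a subscript are $L^2$ norms, and all states may be taken real.

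Fix $n\ge2$ and let $\nu=n(n-1)/2$. A *finite-band state* is a symmetric, finite linear combination of products $w_{\boldsymbol\alpha_1}\otimes\dots\otimes w_{\boldsymbol\alpha_n}$. Its energy above the noninteracting ground state $\Phi=w_{\mathbf 0}^{\otimes n}$ is
$$Q(\Psi)=T(\Psi)+\nu g\|\tau\Psi\|^2,\qquad (\tau\Psi)(\mathbf r,\mathbf r_3,\dots)=\Psi(\mathbf r,\mathbf r,\mathbf r_3,\dots).\tag{1}$$
The form $T$ is diagonal in the product basis, with entries $e_{\boldsymbol\alpha_1}+\dots+e_{\boldsymbol\alpha_n}$. The energy norm $\|\Psi\|_E^2=T(\Psi)+\|\Psi\|^2$ is equivalent to the $H^1$ norm.

As in [6], $\nu U_n(B)$ denotes the minimum of $Q$ over normalized states with all band indices below $B$. Constants $c,C>0$ may depend on $n$ and on the depths, but never on $B$ or $g$.

### 2.1. Products of high-band Wannier functions

The Wannier functions of the empty lattice are
$$v_\alpha(x)=\frac1{\sqrt\pi}\,\frac{\sin(x/2)}{x/2}\times\begin{cases}\cos(\alpha+\frac12)x,&\alpha\text{ even},\\ \sin(\alpha+\frac12)x,&\alpha\text{ odd}.\end{cases}$$
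Introduce
$$\sigma(x)=\frac{\sin^2(x/2)}{(x/2)^2}=\int_{-1}^1(1-|p|)\,e^{ipx}\,dp .$$
For even $m$ put $b_m=\sigma\cos mx$ and $d_m=\sigma\sin mx$. For odd $m$ put $b_m=\sigma\sin mx$ and $d_m=\sigma\cos mx$. Then
$$2\pi\,v_\alpha v_{\alpha+m}=(-1)^{\alpha m}\,b_m\pm d_{2\alpha+m+1},\qquad m\ge0.\tag{2}$$

The Fourier transforms of $b_m$ and $d_m$ are triangles centered at $\pm m$. Parity and disjoint supports show that the $b_m$ are mutually orthogonal, and so are the $d_m$. We have $\|b_0\|^2=4\pi/3$ and $\|b_m\|^2=\|d_m\|^2=2\pi/3$ for $m\ge1$.

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R)$ onto the closed span of the $b_m$, and let $\Pi^\perp=1-\Pi$. Both preserve the space $H^\infty$ of functions with all derivatives in $L^2$. Indeed, the coefficients $\langle f,b_m\rangle$ of such a function decay faster than any power of $m$.

Equation (2) carries over to any depth. We write $\langle t\rangle=1+|t|$.

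**Lemma 1.** *Each $w_\alpha$ lies in $H^\infty$, and*
$$\|w_\alpha-v_\alpha\|+\|w_\alpha-v_\alpha\|_\infty\le C/\langle\alpha\rangle .$$
*For $f\in H^\infty$,*
$$\langle f,w_\alpha w_\beta\rangle=\frac{(-1)^{\min(\alpha,\beta)|\alpha-\beta|}}{2\pi}\,\langle f,b_{|\alpha-\beta|}\rangle+O\big(\langle\alpha\rangle^{-1}\langle\alpha-\beta\rangle^{-2}\big).\tag{3}$$

The proof is in Appendix A. In particular, the $w_\alpha$ are uniformly bounded, and
$$\sum_\beta\langle f,w_\alpha w_\beta\rangle^2\le\begin{cases}C_f&\text{always},\\ C_f\langle\alpha\rangle^{-2}&\text{if }\Pi f=0.\end{cases}\tag{4}$$

Thus a highly excited pair can change the contact amplitude $\tau\Psi$ efficiently only within the range of $\Pi$. If this is possible in two directions, the atoms avoid each other at vanishing cost, as they would in a plane. The remaining components have $\Pi^\perp$ in at least two directions. They form the range of the projection
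$$P=\Pi_x^\perp\Pi_y^\perp+\Pi_y^\perp\Pi_z^\perp+\Pi_z^\perp\Pi_x^\perp-2\,\Pi_x^\perp\Pi_y^\perp\Pi_z^\perp,\tag{5}$$
which acts on the position $\mathbf r$ of the colliding pair. Define
$$\theta_i=\theta(s_i)=\frac{\|\Pi^\perp\rho_i\|^2}{\|\rho_i\|^2},\qquad \kappa=\frac{\|P\rho\|^2}{\|\rho\|^2}=\theta_x\theta_y+\theta_y\theta_z+\theta_z\theta_x-2\theta_x\theta_y\theta_z.\tag{6}$$
Appendix C shows that $0<\theta_i<1$. Hence $0<\kappa<1$, and $\kappa$ increases with each $\theta_i$.

### 2.2. Solving the on-site problem for infinitely many bands

**Theorem 1.** *Let $n\ge2$, $g>0$ and $s_x,s_y,s_z>0$ be arbitrary.*

*(a) The map $P\tau$ on finite-band states is closable in the energy norm. With $A$ its closure, the form*
$$Q_\infty(\Psi)=T(\Psi)+\nu g\|A\Psi\|^2\tag{7}$$
*is closed and has discrete spectrum.*

*(b) For each $j$, the $j$-th eigenvalue of the $B$-band problem decreases to the $j$-th eigenvalue of $Q_\infty$. In particular,*
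$$0<U_n(\infty)\le\kappa U.\tag{8}$$

*(c) If $\nu\kappa U<\Delta$, the ground state $\Psi_\infty$ of $Q_\infty$ is unique up to sign. With suitable signs, the $B$-band ground states satisfy $\|\Psi_B-\Psi_\infty\|_E\to0$ and $\|\tau\Psi_B-A\Psi_\infty\|\to0$.*

**Proof.** *Step 1: the part that survives.* Let $F=f_x\otimes f_y\otimes f_z\otimes W$. Here $W$ is a product of $n-2$ orbitals, each $f_i\in H^\infty$, and at least two of the $f_i$ are annihilated by $\Pi$. Suppose these are $f_x$ and $f_y$. The Cauchy–Schwarz inequality and (4) give
$$\langle F,\tau\Psi\rangle^2\le C_F\|\Psi\|_E^2\sum_{\boldsymbol\alpha}\frac{\langle\alpha_x\rangle^{-2}\langle\alpha_y\rangle^{-2}}{1+e_{\boldsymbol\alpha}}\le C_F'\|\Psi\|_E^2.\tag{9}$$
Such $F$ satisfy $PF=F$, and their closed span contains every $P\tau\Psi$. If $\|\Psi_k\|_E\to0$ and $P\tau\Psi_k\to G$, then (9) forces $G=0$. So $P\tau$ is closable. The spectrum is discrete because $e_{\boldsymbol\alpha}\to\infty$. This proves (a).

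*Step 2: the part that is screened.* Let $\Psi$ be a finite-band state, and let $L$ be the largest integer with $3^{L+1}\le B$. For large $B$ we construct a $B$-band state $\Xi$, linear in $\Psi$, such that
$$\|\Xi\|+T(\Xi)+\|\tau\Xi-(1-P)\tau\Psi\|\le C_\Psi/L.\tag{10}$$

Start in one dimension, with $u$ a finite sum of products $w_\alpha\otimes w_\beta$. Expand $\Pi\tau u=\sum_ma_mb_m$, where the $a_m$ decay rapidly, and set
$$\ell_Nu=\frac{\pi}{N}\sum_{m<N}a_m\sum_{\alpha=N}^{2N-1}(-1)^{\alpha m}\,(w_\alpha\otimes w_{\alpha+m}+w_{\alpha+m}\otimes w_\alpha).$$
This function involves only bands in $[N,3N)$, and its norm is $O(N^{-1/2})$.

To compute $\tau\ell_Nu$, replace $w$ by $v$, which costs $O(1/N)$ by Lemma 1, and use (2). The $b_m$ terms add up to $\Pi\tau u+O(1/N)$. For each $m$, the $d$ terms are an average of $N$ orthogonal functions. Therefore
$$\|\tau\ell_Nu-\Pi\tau u\|=O(N^{-1/2}).$$

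In three dimensions,
$$1-P=\Pi_y\Pi_z+\Pi_x\Pi_z+\Pi_x\Pi_y-2\,\Pi_x\Pi_y\Pi_z .$$
We accordingly define the two-particle operator
$$\Lambda_N=1\otimes\ell_N\otimes\ell_N+\ell_N\otimes1\otimes\ell_N+\ell_N\otimes\ell_N\otimes1-2\,\ell_N\otimes\ell_N\otimes\ell_N,$$
where the three factors refer to $x,y,z$. It commutes with the exchange of the two particles. For a fixed finite sum $u$ of products of two orbitals,
$$\|\Lambda_Nu\|=O(1/N),\qquad T(\Lambda_Nu)=O(1),\qquad \|\tau\Lambda_Nu-(1-P)\tau u\|=O(N^{-1/2}).$$

Any two terms in the definition of $\Lambda_N$ share a direction in which both contain $\ell$. The vectors $\Lambda_{3^j}u$ with different $j$ therefore occupy disjoint sets of basis states. For the average $\Lambda=L^{-1}\sum_{j=1}^L\Lambda_{3^j}$, all three quantities displayed above are thus $O(1/L)$. This averaging is the usual logarithmic cutoff of planar problems.

Put $\Xi=\sum_{i<j}\Lambda^{(ij)}\Psi$, where $\Lambda^{(ij)}$ acts on particles $i$ and $j$. The pair $(1,2)$ contributes $(1-P)\tau\Psi+O(1/L)$ to $\tau\Xi$. For every other pair, particle 1 or particle 2 stays in one of finitely many bounded orbitals. Its contribution is then bounded by norms of the form $C\|\Lambda u\|=O(1/L)$. This proves (10).

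Since $\Psi$ has finitely many bands, the cross term $T(\Psi,\Xi)$ is $O(\|\Xi\|)$. Hence
$$Q(\Psi-\Xi)=Q_\infty(\Psi)+O\!\left(\frac{1+g}{\ln B}\right),\qquad \|\Psi-\Xi\|=\|\Psi\|+O\!\left(\frac1{\ln B}\right).\tag{11}$$

*Step 3: eigenvalues.* On finite-band states,
$$Q(\Psi)=Q_\infty(\Psi)+\nu g\|(1-P)\tau\Psi\|^2\ge Q_\infty(\Psi).$$
By the min–max principle, each eigenvalue decreases with $B$ and stays above the corresponding eigenvalue of $Q_\infty$.

Conversely, finite-band states are a form core of $Q_\infty$ by construction. The estimates (11) are uniform on the unit sphere of any finite-dimensional space of such states. The min–max principle then gives convergence.

We have $Q_\infty(\Phi)=\nu\kappa U$, which is the upper bound in (8). The minimum of $Q_\infty$ is attained. If it vanished, the minimizer would have $T=0$ and would equal $\pm\Phi$, contradicting $\kappa>0$. This proves (b).

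*Step 4: ground states.* Let $\varepsilon=\nu U_n(\infty)<\Delta$. Since $Q_\infty\ge T$, the second eigenvalue of $Q_\infty$ is at least $\Delta$. Write $\Psi_B=a\Psi_\infty+R_B$, with $a\ge0$ and $R_B\perp\Psi_\infty$. Then $Q_\infty(R_B)\ge\Delta\|R_B\|^2$, and
$$\nu\,[U_n(B)-U_n(\infty)]\ge\Big(1-\frac\varepsilon\Delta\Big)Q_\infty(R_B)+\nu g\|(1-P)\tau\Psi_B\|^2.\tag{12}$$
The left side tends to zero, which proves (c). ∎

### 2.3. Approach to the limit

For a function $f(\mathbf r)$ define
$$X[f]=\sum_{\boldsymbol\alpha,\boldsymbol\beta\ne\mathbf 0}\frac{\langle f,w_{\boldsymbol\alpha}w_{\boldsymbol\beta}\rangle^2}{e_{\boldsymbol\alpha}+e_{\boldsymbol\beta}},\qquad Y[f]=\sum_{\boldsymbol\alpha\ne\mathbf 0}\frac{\langle f,w_{\boldsymbol\alpha}w_{\mathbf 0}\rangle^2}{e_{\boldsymbol\alpha}}.$$
A subscript $B$ restricts the sums to bands below $B$. Both $X[P\rho]$ and $Y[P\rho]$ are finite, by the estimate used in (9).

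**Theorem 2.** *Fix $n$ and the depths. As $g\to0$,*
$$U_n(\infty)=\kappa U-g^2\big(X[P\rho]+2(n-1)Y[P\rho]\big)+o(g^2).\tag{13}$$
*There is $g_0>0$ such that, for all $0<g\le g_0$ and all $B\ge1$,*
$$\frac{c\,g}{1+g\ln B}\le U_n(B)-U_n(\infty)\le\frac{C\,g}{1+g\ln B}+Cg^2.\tag{14}$$

**Proof.** Let $F_0=A\Phi=P\rho\otimes w_{\mathbf 0}^{\otimes(n-2)}$. For symmetric $Z$,
$$\nu\langle F_0,AZ\rangle=\sum_{i<j}\langle\xi^{(ij)},Z\rangle .$$
In $\xi^{(ij)}$ the pair $(i,j)$ has coefficients $\langle P\rho,w_{\boldsymbol\alpha}w_{\boldsymbol\beta}\rangle$, and all other particles are in $w_{\mathbf 0}$. A configuration with two excited particles arises from one pair. A configuration with one excited particle arises from $n-1$ pairs. Hence
$$D:=\sup_{Z\perp\Phi}\frac{\nu^2\langle F_0,AZ\rangle^2}{T(Z)}=\nu X[P\rho]+n(n-1)^2\,Y[P\rho].$$

Write a normalized state as $\Psi=a\Phi+Z$, with $Z\perp\Phi$. We have $\|A\Psi\|^2\ge a^2\|F_0\|^2+2a\langle F_0,AZ\rangle$ and $1-a^2\le T(Z)/\Delta$. For $\nu\kappa U<\Delta$ these give
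$$Q_\infty(\Psi)\ge\nu\kappa U+\Big(1-\frac{\nu\kappa U}\Delta\Big)T(Z)-2g\sqrt{D\,T(Z)}\ \ge\ \nu\kappa U-\frac{g^2D}{1-\nu\kappa U/\Delta}.$$

For a fixed finite-band $Z\perp\Phi$, the trial state $\Phi-gZ$ has energy
$$\nu\kappa U+g^2\,[\,T(Z)-2\nu\langle F_0,AZ\rangle\,]+O(g^3).$$
The infimum of the bracket is $-D$. This proves (13).

Taking $\Psi=\Phi$ in (11) gives $U_n(B)\le\kappa U+C/\ln B$ for $g\le1$ and $B\ge9$. Together with $U_n(B)\le U$ and (13), this gives the upper bound in (14). The lower bound is proved in Appendix B. ∎

The lower bound rules out a $1/B$ tail, or any other power law. The two bounds agree up to constants for $\ln B\lesssim g^{-2}$. We do not prove a matching upper bound beyond that range, and we do not compute $g_0$. The bound (8) needs no restriction on $g$.

We can also see why no divergence appeared in [6]. At fixed $B$, ordinary perturbation theory gives
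$$U_n(B)=U-g^2\big(X_B[\rho]+2(n-1)Y_B[\rho]\big)+O_B(g^3).$$
The sum $Y_B[\rho]$ is bounded. With $I=\int_{[0,1]^3}|\mathbf u|^{-2}d^3u\approx1.92$, the other sum obeys
$$\lim_{B\to\infty}\frac{X_B[\rho]}B=\frac{(1-\theta_x)(1-\theta_y)(1-\theta_z)}{27}\cdot\frac{I\,\|\rho\|^2}{2\pi^3}.\tag{15}$$

To prove this, put $\boldsymbol\beta=\boldsymbol\alpha+\mathbf l$. By (3), $\langle\rho_i,w_\alpha w_{\alpha+l}\rangle^2$ is at most $C\langle l\rangle^{-4}$, and it tends to $\langle\rho_i,b_{|l|}\rangle^2/4\pi^2$ as $\alpha\to\infty$. For fixed $\mathbf l$, the sum of $B^{-1}(e_{\boldsymbol\alpha}+e_{\boldsymbol\beta})^{-1}$ over $\boldsymbol\alpha$ is a Riemann sum for $I/2$. It is bounded uniformly in $\mathbf l$, since $e_{\boldsymbol\alpha}\ge c|\boldsymbol\alpha|^2$. Dominated convergence and
$$\frac1{4\pi^2}\sum_{l\in\mathbb Z}\langle\rho_i,b_{|l|}\rangle^2=\frac{\|\Pi\rho_i\|^2}{3\pi}$$
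give (15).

The second factor in (15) is the usual free-space coefficient, obtained from $\|\rho\|^2\int_{[-B,B]^3}d^3p/[(2\pi)^3\,2p^2]$. The first factor tends to $1/64$ in deep lattices, by Theorem 3 below. For the rubidium coupling $g\approx1.1$ of [6], the divergent term thus lowers $U_2/U$ by about $5\times10^{-4}$ per band, instead of $3\times10^{-2}$. This second-order estimate indicates that it is easily hidden by convergent terms for $B\le15$.

## 3. Interaction energies for different lattice dimensions

The geometry enters $\kappa$ through a single function of the one-dimensional depth.

**Theorem 3.** *We have $\theta(s)\to13/64$ as $s\to0$ and $\theta(s)\to1/4$ as $s\to\infty$. For $s\ge12$,*
$$\theta(s)\le\frac14+\frac1{2\sqrt s},\qquad e_1\ge\sqrt s.\tag{16}$$
*Consequently $\kappa\to5/32$ when all three depths tend to infinity.*

The proof is in Appendix C.

As in [6], a 1D, 2D or 3D lattice has depth $s$ along one, two or three axes, and a large depth $s_\perp$ along the others. For $s_\perp\to\infty$ and $\theta=\theta(s)$, equation (6) gives
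$$\kappa_{1D}=\frac1{16}+\frac{3\theta}8,\qquad \kappa_{2D}=\frac{\theta(1+\theta)}2,\qquad \kappa_{3D}=\theta^2(3-2\theta).$$
The differences are
$$\kappa_{1D}-\kappa_{2D}=\frac{(1-4\theta)(1+2\theta)}{16},\qquad \kappa_{2D}-\kappa_{3D}=\frac{\theta(1-4\theta)(1-\theta)}2 .$$
The dependence on dimension found numerically in [6] therefore persists at $B=\infty$, where it appears already at first order in $a_s$. The three values coincide only when $\theta=1/4$.

For $s=15$ and $s_\perp=40$, reference [6] reports $U=0.662\,E_R$ and $U_2\approx0.565\,E_R\approx0.85\,U$. Equations (6), (8) and (16) give
$$U_n(\infty)<0.28\,U\qquad\text{for every }n\ge2\text{ and every }a_s>0.\tag{17}$$
The extrapolated value is thus more than three times the limit. This does not question the finite-$B$ diagonalizations. It shows that their extrapolation does not estimate the infinite-band model.

## 4. Consequences of the infinite-band limit for dynamics

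### 4.1. Tunneling amplitudes and absorption spectroscopy

The tunneling amplitudes, including the bond-charge terms, are matrix elements between products of on-site ground states [4, 5]. Let $\Psi_n$ be the $n$-particle ground state, and let $\mathbf R$ stand for the remaining coordinates. Define
$$\phi_n(\mathbf r)=\sqrt n\int\Psi_{n-1}(\mathbf R)\,\Psi_n(\mathbf r,\mathbf R)\,d\mathbf R,$$
$$\chi_n(\mathbf r)=(n-1)\sqrt n\int\Psi_{n-1}(\mathbf r,\mathbf R)\,(\tau\Psi_n)(\mathbf r,\mathbf R)\,d\mathbf R .$$
These are the matrix elements of $\hat\psi$ and $\hat\psi^\dagger\hat\psi\hat\psi$ between $\Psi_{n-1}$ and $\Psi_n$. The amplitude for $(n,m)\to(n+1,m-1)$ is
$$-\sqrt{(n+1)m}\;J_{n,m}=\langle\phi_{n+1},h\phi_m'\rangle+g\langle\chi_{n+1},\phi_m'\rangle+g\langle\phi_{n+1},\chi_m'\rangle,\tag{18}$$
where a prime denotes translation to the neighboring site.

Suppose that the condition of Theorem 1(c) holds for the occupations involved. Then $\phi_n$ converges in $H^1$, and hence in $L^4$. The Sobolev inequality in $\mathbf r$ makes $\Psi_{n-1}$ converge in $L^4(d\mathbf r;L^2(d\mathbf R))$. By Hölder's inequality, $\chi_n$ converges in $L^{4/3}$.

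All terms in (18) therefore converge. **The limit $J_{n,m}(\infty)$ is given by (18), with the ground states of $Q_\infty$ and with $\tau$ replaced by $A$.** For the parameters of (17), the bound $\Delta\ge\sqrt{15}$ verifies the condition for all $n\le6$.

On a finite lattice with such occupations, the effective Hamiltonian is a finite matrix. Its spectrum and its propagator at any fixed time then converge as well.

In a uniform Mott plateau with filling $n$ and negligible tunneling, the main absorption line lies at the second difference of the on-site energies. By (13) this is $\kappa U+O(g^2)$. For unit filling it equals $U_2(\infty)$, so it is at most $\kappa U$ at any coupling.

### 4.2. The Florence experiment and calibration of the coupling

For the experiment [17], reference [6] takes $s=16$ and $s_\perp=80$. The single-band energy is $2.3$ kHz, and the first observed peak lies at $1.9$ kHz. Here (16) gives $\kappa<0.26$, so $U_2(\infty)<0.6$ kHz. The agreement with experiment obtained in [6] is thus a property of the chosen range of cutoffs.

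Real atoms have the on-site energy $U$ to first order in $a_s$ [12, 13]. The factor $\kappa$ is an error caused by combining a bare contact interaction with an incomplete basis. Unlike the complete-basis problem, however, the limit can be corrected by a finite change of coupling. One chooses $g$ so that $U_2(\infty)$ equals the measured or independently calculated two-atom energy. At weak coupling this means $g\to g/\kappa$, a factor $32/5$ in deep lattices.

The first test of this calibration is the dependence on filling. Renormalized second-order perturbation theory [3], written with on-site orbitals, gives
$$\frac{U_n-U_{n+1}}{U_2^2}\to\frac{2Y[\rho]}{\|\rho\|^4}\qquad(a_s\to0).$$

**Theorem 4.** *For every $n\ge2$, the infinite-band model satisfies*
$$\lim_{g\to0}\frac{U_n(\infty)-U_{n+1}(\infty)}{U_2(\infty)^2}=\frac{2Y[P\rho]}{\kappa^2\|\rho\|^4}=\frac{2Y[\rho]}{\|\rho\|^4}\,\big(1+o(1)\big),\tag{19}$$
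*where $o(1)\to0$ as $\min_is_i\to\infty$, uniformly in the anisotropy.*

The first equality follows from (13), and the second is proved in Appendix C. The calibrated model has no cutoff, and it reproduces the leading three-body interaction in deep lattices. We make no such claim for higher orders or for the tunneling amplitudes.

## 5. Conclusion

We have replaced the numerical extrapolation of the multiorbital Hamiltonian by its exact infinite-band limit. High Wannier orbitals of one site screen only part of the contact interaction, and the remainder is given by the projection (5). At weak coupling in a deep lattice, a fraction $5/32$ of the interaction survives.

The convergence is at best logarithmic, and the linear divergence that precedes it is about 64 times weaker than in free space. An apparent plateau in $B$ is therefore not evidence of convergence. The two-atom energy should be supplied from a regularized calculation or from experiment. After this calibration, the leading dependence on filling is recovered in deep lattices.

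## Appendix A. Wannier functions of high bands

**Construction.** At quasimomentum $q$, the operator $-\partial_x^2+s\sin^2x-s/2$ acts on plane-wave coefficients as
$$(\mathcal L(q)c)_m=(q+2m)^2c_m-\tfrac s4(c_{m+1}+c_{m-1}).$$
Its eigenvalues $\omega_0(q)<\omega_1(q)<\dots$ are simple, because the Wronskian of two square-summable solutions is constant and must vanish.

Suppose that $(q+2m)^2-\omega>s/2$ for all $m>m_0$. On this half-line, $\mathcal L-\omega$ is diagonally dominant with negative off-diagonal entries, so its inverse is positive. An eigenvector therefore has constant, nonzero sign for $m\ge m_0$. We normalize it and take this sign positive.

This choice is analytic in $q$ and consistent with $q\to q+2$. It defines a real function $\hat w_\alpha(q+2m)=c_m(q)$. Reflection symmetry gives $\hat w_\alpha(-p)=\pm\hat w_\alpha(p)$, with a constant sign. The sign is $(-1)^\alpha$, because the $\pi$-periodic Mathieu functions, ordered by eigenvalue, alternate between even and odd [18]. Kohn's Wannier function is
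$$w_\alpha(x)=\frac{\zeta_\alpha}{2\sqrt\pi}\int\hat w_\alpha(p)\,e^{ipx}\,dp,$$
with $\zeta_\alpha=1$ for even $\alpha$ and $\zeta_\alpha=-i$ for odd $\alpha$. The same formula gives $v_\alpha$ from
$$\hat v_\alpha=\mathbf 1_{(\alpha,\alpha+1)}+(-1)^\alpha\,\mathbf 1_{(-\alpha-1,-\alpha)} .$$

We claim that, for every integer $r\ge0$,
$$\big\|\langle|p|-\alpha\rangle^r(\hat w_\alpha-\hat v_\alpha)\big\|\le C_r/\langle\alpha\rangle.\tag{A.1}$$

**Nonresonant components.** Let $\alpha$ be large. By parity it suffices to consider the fibers containing $\alpha+t$, with $0<t<1$. Label their momenta so that $j<|p_j|<j+1$:
$$p_j=j+t\quad\text{if }j\equiv\alpha\ (\mathrm{mod}\ 2),\qquad p_j=-(j+1-t)\quad\text{otherwise}.$$
The matrix couples $j$ to $j\pm2$, and $0$ to $1$. The min–max principle gives $|\omega_j-p_j^2|\le s/2$.

Let $\alpha'=\alpha-1$ for $t\le\frac12$, and $\alpha'=\alpha+1$ otherwise. Consider either of the eigenvectors $c$ with eigenvalue $\omega\in\{\omega_\alpha,\omega_{\alpha'}\}$. For $j\notin\{\alpha,\alpha'\}$, the number $|p_j|$ is at least $|j-\alpha|/3$ away from both $|p_\alpha|$ and $|p_{\alpha'}|$. Hence $|p_j^2-\omega|\ge\alpha|j-\alpha|/C$.

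The eigenvalue equation then bounds $|c_j|$ by $C/(\alpha|j-\alpha|)$ times the sum of the moduli of its two neighbors. Induction on $r$ yields
$$\sum_{j\ne\alpha,\alpha'}|j-\alpha|^{2r}c_j^2\le C_r/\alpha^2.\tag{A.2}$$

**Resonant components.** The neighbors of $\alpha$ and $\alpha'$ are nonresonant. So
$$|(p_j^2-\omega)\,c_j|\le C/\alpha\qquad\text{for }j=\alpha,\alpha'.$$
Put $t'=\min(t,1-t)$. The splitting satisfies $|p_\alpha^2-p_{\alpha'}^2|\ge4\alpha t'$.

Suppose that $t'\ge C_1/\alpha^2$, with $C_1$ large. For each of the two eigenvectors, one of the numbers $|p_j^2-\omega|$ is at least half the splitting. The corresponding component is at most $C/(\alpha^2t')$. The square of the other component then exceeds $1/2$. Its diagonal entry lies within $C/\alpha$ of $\omega$, which is less than half the splitting.

By orthogonality, the two eigenvectors have their large components at different sites. The ordering of the eigenvalues places that of $\omega_\alpha$ at $j=\alpha$. This component is positive, because all momenta to the right of $p_\alpha$ belong to the half-line considered above.

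For the eigenvector of $\omega_\alpha$ and every $t$, we obtain
$$\sum_j\langle j-\alpha\rangle^{2r}(c_j-\delta_{j\alpha})^2\le C_r\Big[\alpha^{-2}+\min\{1,(\alpha^2t')^{-2}\}\Big].$$
The integral over $t$ is $O(\alpha^{-2})$, which proves (A.1) for large $\alpha$. For each remaining $\alpha$, the same recursion at large $j$ shows that all weighted norms are finite.

**Proof of Lemma 1.** The first assertions follow from (A.1). For the supremum norm, use the case $r=1$ to bound $\|\hat w_\alpha-\hat v_\alpha\|_1$.

For (3), write
$$w_\alpha w_\beta-v_\alpha v_\beta=(w_\alpha-v_\alpha)w_\beta+v_\alpha(w_\beta-v_\beta)$$
and express the scalar product with $f$ in momentum space. Insert
$$\langle\alpha-\beta\rangle\le\langle|p|-\alpha\rangle\,\langle|p'|-\beta\rangle\,\langle p+p'\rangle .$$
Young's inequality and (A.1) with $r=3$ give
$$|\langle f,w_\alpha w_\beta-v_\alpha v_\beta\rangle|\le C\,\|\langle p\rangle^3\hat f\|_1\,\langle\alpha-\beta\rangle^{-3}\big(\langle\alpha\rangle^{-1}+\langle\beta\rangle^{-1}\big).$$
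Now use $\langle\alpha\rangle\le\langle\beta\rangle\langle\alpha-\beta\rangle$, equation (2), and $\langle f,d_{\alpha+\beta+1}\rangle=O(\langle\alpha+\beta\rangle^{-3})$. ∎

## Appendix B. Lower bound on the cutoff error

Take $g\le1$ so small that $\varepsilon=\nu U_n(\infty)\le\Delta/2$. Put $\delta_B=U_n(B)-U_n(\infty)$. We test the ground states against a screened component of the contact amplitude. Let
$$u=\Pi^\perp\rho_x,\qquad f=u\otimes b_0\otimes b_0,\qquad F=f\otimes w_{\mathbf 0}^{\otimes(n-2)},$$
so that $PF=0$. Define $\Gamma_B(\Psi)=\langle F,\tau\Psi^{<B}\rangle$, where $\Psi^{<B}$ is the projection of $\Psi$ onto bands below $B$.

By (4),
$$\Gamma_B(\Psi)^2\le C\|\Psi\|_E^2\sum_{\alpha_i<B}\frac{\langle\alpha_x\rangle^{-2}}{1+\alpha_y^2+\alpha_z^2}\le C(1+\ln B)\|\Psi\|_E^2.$$
From (12) we have
$$\|R_B\|_E^2\le C\delta_B,\qquad |\Gamma_B(\Psi_B)|\le\|F\|\,\|(1-P)\tau\Psi_B\|\le C\sqrt{\delta_B/g}.$$
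Since $\delta_B\le U$, the overlap $a$ is at least $1/2$ for small $g$. Using $a\Psi_\infty=\Psi_B-R_B$, we find
$$\Gamma_B(\Psi_\infty)^2\le C\,\delta_B\,(g^{-1}+\ln B).\tag{B.1}$$
It remains to show that $\Gamma_B(\Psi_\infty)\ge c$, uniformly in $B$ and in small $g$.

Define
$$\eta=\sum_{\substack{\alpha_i,\beta_i<B\\(\boldsymbol\alpha,\boldsymbol\beta)\ne(\mathbf 0,\mathbf 0)}}\frac{\langle f,w_{\boldsymbol\alpha}w_{\boldsymbol\beta}\rangle}{e_{\boldsymbol\alpha}+e_{\boldsymbol\beta}-\varepsilon}\;w_{\boldsymbol\alpha}\otimes w_{\boldsymbol\beta},\qquad Z=\sum_{i<j}\eta^{(ij)},$$
with the other particles in $w_{\mathbf 0}$. By construction,
$$\nu\,\Gamma_B(\Psi)=\nu\langle f,\rho\rangle\langle\Phi,\Psi\rangle+T(Z,\Psi)-\varepsilon\langle Z,\Psi\rangle .$$
The eigenvalue equation for $\Psi_\infty$, tested against $Z$, turns this into
$$\Gamma_B(\Psi_\infty)=\langle f,\rho\rangle\langle\Phi,\Psi_\infty\rangle-g\langle P\tau Z,A\Psi_\infty\rangle.\tag{B.2}$$

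Here $\langle f,\rho\rangle=\theta_x\|\rho_x\|^2\langle b_0,\rho_y\rangle\langle b_0,\rho_z\rangle>0$. Moreover, $Q_\infty(\Psi_\infty)\le\nu\kappa U$ implies $\|A\Psi_\infty\|\le\|\rho\|$ and, with a suitable sign, $\langle\Phi,\Psi_\infty\rangle=1-O(g)$. So it suffices to bound $\|P\tau Z\|$ uniformly.

By (4), $\|\eta\|\le C$. This bounds the contributions of all pairs other than $(1,2)$, as in Step 2 of Theorem 1. For $P\tau\eta$, write each denominator as
$$\frac1\lambda=\int_0^1e^{-t\lambda}\,dt+\frac{e^{-\lambda}}\lambda,\qquad\lambda\ge\Delta/2 .$$
The last term gives an absolutely convergent sum. Restoring the omitted term $(\mathbf 0,\mathbf 0)$ in the integral adds only a bounded function. The integral then factorizes:
$$\tau\eta=\int_0^1e^{t\varepsilon}\,K_tu\otimes K_tb_0\otimes K_tb_0\;dt+O(1),$$
$$K_t\varphi=\sum_{\alpha,\beta<B}e^{-t(e_\alpha+e_\beta)}\,\langle\varphi,w_\alpha w_\beta\rangle\,w_\alpha w_\beta .$$

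For $0<t\le1$, equations (2) and (3) give the following estimates in $L^2$, uniformly in $B$:
$$\|K_tu\|\le C\sum_\alpha\frac{e^{-te_\alpha}}{\langle\alpha\rangle}\le C\ln\frac2t,$$
$$K_tb_0=\frac1{3\pi}\sum_{\alpha<B}e^{-2te_\alpha}\,(b_0\pm d_{2\alpha+1})+O\Big(\ln\frac2t\Big).$$
Hence $\|K_tb_0\|\le Ct^{-1/2}$. The projection $\Pi^\perp$ removes $b_0$, and the $d_{2\alpha+1}$ are orthogonal, so $\|\Pi^\perp K_tb_0\|\le Ct^{-1/4}$.

Every term of $P$ contains $\Pi_y^\perp$ or $\Pi_z^\perp$. Therefore
$$\|P\tau\eta\|\le C+C\int_0^1t^{-3/4}\ln(2/t)\,dt\le C.$$
Equation (B.2) now gives $\Gamma_B(\Psi_\infty)\ge c$ for small $g$. With (B.1), this is the lower bound in (14). ∎

## Appendix C. The lowest Wannier function

In this appendix $w=w_0$ and $\rho=w^2$ are one-dimensional unless stated otherwise, and constants are independent of $s$.

**The projection.** The functions $\sigma e^{2imx}$, $m\in\mathbb Z$, are orthogonal, with squared norm $4\pi/3$. For even $f$, Fourier series therefore give
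$$\Pi f(x)=\tfrac34\,\sigma(x)\sum_j(\sigma f)(x+j\pi),\qquad\|\Pi f\|^2=\tfrac34\int_{-\pi/2}^{\pi/2}\Big[\sum_j(\sigma f)(x+j\pi)\Big]^2dx.\tag{C.1}$$
In particular $\theta<1$.

The Perron–Frobenius theorem gives $\hat w_0>0$, so $\hat\rho$ is continuous and strictly positive. An even element of the range of $\Pi$ has a piecewise linear Fourier transform that vanishes at $p=1$. Thus $\Pi\rho\ne\rho$, and $\theta>0$.

**Shallow lattice.** As $s\to0$, the lowest Bloch vector tends to a plane wave for $|q|<1$. Hence $w\to v_0$ in $L^2$. The convergence also holds in $L^4$, since $\|w\|_\infty^2\le\|w\|\,\|w'\|\le E_0^{1/2}$.

We have $2\pi v_0^2=b_0+d_1$, with $\langle b_0,d_1\rangle=\pi/3$ and $\langle b_2,d_1\rangle=\pi/6$. All other $\langle b_m,d_1\rangle$ vanish. So
$$\|b_0+d_1\|^2=\frac{8\pi}3,\qquad\|\Pi(b_0+d_1)\|^2=\frac{51\pi}{24},$$
which gives $\theta\to13/64$.

**Band gap.** Let $s\ge12$. The lowest band lies below the Dirichlet ground state of the cell $[-\pi/2,\pi/2]$. The trial function $\cos^\mu x$, with $\mu=\sqrt s-1$, bounds that energy by
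$$\frac{\mu^2}{2\mu-1}+\frac s{2\mu+2}\le\sqrt s .$$

The next band lies above the lowest odd Neumann state of the cell. Take $\varphi=\sin x\,e^{-\lambda\sin^2x}$, with $4\lambda^2+8\lambda=s$. It is positive on $(0,\pi/2]$, obeys the same boundary conditions, and satisfies
$$-\varphi''+s\sin^2x\;\varphi=(1+6\lambda+4\lambda^2\sin^4x)\,\varphi .$$
Pairing this equation with that Neumann state on $(0,\pi/2)$ shows that its energy is at least
$$1+6\lambda=3\sqrt{s+4}-5\ge2\sqrt s .$$
Thus $E_0\le\sqrt s$ and $\omega_1(q)-\omega_0(q)\ge\sqrt s$ for all $q$. In particular $e_1\ge\sqrt s$ and $\|w\|_\infty^2\le s^{1/4}$.

**Localization.** We use the standard bound of the spread by the inverse gap [19]. Let $c(q)$ be the lowest eigenvector of $\mathcal L(q)$. Perturbation theory in $q$, with $\mathcal L''=2$, gives
$$\|c'(q)\|^2\le s^{-1/2}\big(1-\tfrac12\omega_0''(q)\big).$$
The mean of $\omega_0''$ over the zone vanishes, so
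$$\int x^2\rho\,dx=\tfrac12\int_{-1}^1\|c'(q)\|^2dq\le s^{-1/2}.$$
Apply the Cauchy–Schwarz inequality to $\rho$ and the positive part of $5s^{-1/2}-x^2$. This gives $\|\rho\|^2\ge3s^{1/4}/(5\sqrt5)$. Also $\|x\rho\|^2\le\|w\|_\infty^2\,s^{-1/2}\le s^{-1/4}$. Therefore
$$\|x\rho\|^2\le4s^{-1/2}\|\rho\|^2.\tag{C.2}$$

**Proof of Theorem 3.** Since $\rho\ge0$ and $\sigma^2\ge1-x^2/6$, equation (C.1) gives
$$\|\Pi\rho\|^2\ge\tfrac34\|\sigma\rho\|^2\ge\tfrac34\|\rho\|^2-\tfrac18\|x\rho\|^2 .$$
With (C.2), this proves (16).

Split $\rho=\rho_{\rm in}+\rho_{\rm out}$ at $|x|=\pi/2$. By (C.1), $\|\Pi\rho_{\rm in}\|^2\le\frac34\|\rho\|^2$. By (C.2), $\|\rho_{\rm out}\|\le Cs^{-1/4}\|\rho\|$. Thus $\theta\ge\frac14-Cs^{-1/4}$, and $\theta\to1/4$. ∎

**Proof of Theorem 4.** We first show that $\|w\,(\Pi-\tfrac34)\rho\|\le C$. There are three contributions.

- The part $\rho_{\rm out}$ contributes at most $\|w\|_\infty\|\rho_{\rm out}\|\le C\|w\|_\infty\|x\rho\|\le C$.
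- Inside the cell, $(\Pi-\frac34)\rho_{\rm in}=\frac34(\sigma^2-1)\rho$. This also contributes at most $C\|w\|_\infty\|x\rho\|\le C$.
- Outside the cell, $|\Pi\rho_{\rm in}|\le s^{1/4}$, while the norm of $w$ there is at most $Cs^{-1/4}$.

On the other hand, $\|w^3\|\ge\|\rho\|^2\ge cs^{1/4}$. Taking tensor products in (5), we obtain in three dimensions
$$\big\|w_{\mathbf 0}\,(P\rho-\tfrac5{32}\rho)\big\|=o\big(\|w_{\mathbf 0}^3\|\big).$$
Let $s_*=\min_is_i$. Since $Y[f]\le\|w_{\mathbf 0}f\|^2/\Delta$ and $\Delta\ge\sqrt{s_*}$, it follows that
$$Y\big[P\rho-\tfrac5{32}\rho\big]=o\big(\|w_{\mathbf 0}^3\|^2/\sqrt{s_*}\big).\tag{C.3}$$

For a lower bound on $Y[\rho]$ we use the harmonic approximation (see [20]). For fixed $\alpha$, we have $\omega_\alpha(q)+s/2=(2\alpha+1+o(1))\sqrt s$, uniformly in $q$. A cut-off, rescaled Hermite function is an approximate eigenvector in every fiber. Its overlap with the Bloch vector is real and continuous in $q$, so it is close to the same sign $\pm1$ throughout the zone. Hence $s^{-1/8}w_\alpha(s^{-1/4}x)$ converges in $L^2$, up to sign, to the $\alpha$-th Hermite function. The rescaled $w_0$ is bounded by 1, so its cube converges too.

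Keep in $Y[\rho]$ only the orbital with $\alpha=2$ in the shallowest direction and $\alpha=0$ in the others. Since $\int(2x^2-1)e^{-2x^2}dx\ne0$, this term gives
$$Y[\rho]\ge c\,\|w_{\mathbf 0}^3\|^2/\sqrt{s_*}.$$
As $Y^{1/2}$ is a seminorm, (C.3) implies $Y[P\rho]/Y[\rho]\to(5/32)^2$. Together with $\kappa\to5/32$, this proves (19). ∎
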